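\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[Betti numbers of graphic Milnor fibres]
{Universality and undecidability for the Betti numbers of
Milnor fibres of graphic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
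We show that the counting function of any language decidable in linear space
is half the difference of Betti numbers of the Milnor fibres of two periodic
families of graphic arrangements, whose point counts agree over every finite
field. It follows that equality of such Betti numbers along a family is
undecidable, and that their generating functions need not be $D$-finite. For
individual graphs, equality is $\PSPACE$-complete even in bounded pathwidth.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $\Gamma$ be a finite simple graph with vertex set $V$ and $N\geq 1$ edges.
Orient the edges, put $Q(z):=\prod_{uv\in E(\Gamma)}(z_u-z_v)$, and define
\[ M(\Gamma):=\{z\in\C^V\,|\,Q(z)\neq 0\},\qquad
F(\Gamma):=\{z\in\C^V\,|\,Q(z)=1\}. \]
These are the complement and the Milnor fibre of a subarrangement of the
braid arrangement. The Betti numbers $b_i$ of the complement (all cohomology has
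complex coefficients) can be read off from its number of points over a finite
field, which is given by the chromatic polynomial of $\Gamma$
(see \cite{orlikterao}):
\begin{equation} \label{chromeqn}
\sum_i(-1)^i\, b_i(M(\Gamma))\,q^{|V|-i}=|M(\Gamma)(\Fq)|.
\end{equation}

The group $\mu_N$ acts freely on $F(\Gamma)$ by scaling. This is the monodromy
action, and the quotient is $\Pp M(\Gamma):=M(\Gamma)/\C^\times$. The isotypic
decomposition is
\begin{equation} \label{decompeqn}
H^i(F(\Gamma))\cong\bigoplus_{\zeta\in\mu_N}H^i(F(\Gamma))_\zeta,\qquad
H^i(F(\Gamma))_\zeta:=H^i(\Pp M(\Gamma),L_\zeta),
\end{equation}
where $L_\zeta$ is the rank one local system with monodromy $\zeta$ about every
hyperplane \cite{cohensuciu}. The following is the graphic case of one of
the standing problems about arrangements.
\begin{problem} \label{mainprob}
Express the dimensions of the spaces $H^i(F(\Gamma))_\zeta$ by a formula in terms
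of $\Gamma$, or by a generating function when $\Gamma$ runs through a regular
family of graphs.
\end{problem}
\noindent
For $i=1$ it was solved by M\u{a}cinic and Papadima \cite{macinicpapadima}.
In higher degrees a principal tool is the method of equivariant weight
polynomials and point counts developed by Dimca and Lehrer
\cite{dimcalehrer,dimcalehrertwo}. Its model success is the work of Henderson
\cite{henderson} on a closely related cyclic cover, the set of regular elements
of a maximal torus of $SL_n$. Answering a question of Lehrer, he found a product
formula for the generating function of all its isotypic components.
That variety is minimally pure, so no information is lost in counting points.

In this paper we show that Problem \ref{mainprob} has no solution of this kind.
The information lost in counting points can be the outcome of an arbitrary
computation.

We use \emph{periodic} sequences of graphs $(\Gamma_n)$. Such a graph consists
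of a fixed pattern repeated $n$ times in a row, modified near the two ends,
together with finitely many vertices which may be joined to all the repetitions
(Definition \ref{periodicdef}). These are recursive families of the sort studied
in \cite{biggs}. By the transfer matrix method their chromatic polynomials
have a rational generating function. For fixed $q$ and periodic
orientations, so do the numbers $|F(\Gamma_n)(\Fq)|$.

\begin{theorem} \label{mainthm}
Let $\Lambda$ be a set of binary words which is decidable in linear space, and
let $\lambda_n$ be the number of its words of length $n$. There are periodic
sequences of graphs $(\Gamma_n)$ and $(\Gamma_n')$ with the following properties
for all $n\geq 2$.
\begin{enumerate}
\item The graphs $\Gamma_n$ and $\Gamma_n'$ have the same chromatic polynomial,
and $|F(\Gamma_n)(\Fq)|=|F(\Gamma_n')(\Fq)|$ for every prime power $q$.
\item The least degree in which the monodromy acts nontrivially on cohomology
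is the same number $k_n$ for both Milnor fibres.
\item $b_{k_n}(F(\Gamma_n))-b_{k_n}(F(\Gamma_n'))=2\lambda_n$.
\end{enumerate}
The two sequences can be computed from a deterministic linear bounded
automaton for $\Lambda$.
\end{theorem}
\noindent
For instance, there are two periodic sequences for which half the difference
in (3) is the number of primes less than $2^n$.

\begin{corollary} \label{maincor}
Write $b(\Gamma)$ for the Betti number of $F(\Gamma)$ in the least degree in
which the monodromy is nontrivial.
\begin{enumerate}
\item There is a periodic sequence for which $\sum_n b(\Gamma_n)t^n$ is not
$D$-finite; in particular it is not rational or algebraic.
\item No algorithm decides, given two periodic sequences, whether
$b(\Gamma_n)=b(\Gamma_n')$ for all $n$. This remains so for sequences having
properties \textup{(1)} and \textup{(2)} of Theorem \ref{mainthm}.
\end{enumerate}
\end{corollary}

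For individual graphs the same construction determines the complexity of the
problem.
\begin{theorem} \label{pspacethm}
Given graphs $\Gamma,\Gamma'$ and an integer $k$, it is $\PSPACE$-complete to
decide whether $b_k(F(\Gamma))=b_k(F(\Gamma'))$. This remains so when the
pathwidth of both graphs is at most a certain absolute constant, their chromatic
polynomials agree, and their Milnor fibres have equally many points over every
finite field.
\end{theorem}
\noindent
Thus, unless $\mathsf{P}^{\#\mathsf{P}}=\PSPACE$, these Betti numbers are not
given by any sum of efficiently computable integers over subgraphs, flats, chains
of flats or similar objects, even if signs are allowed.

The geometric part of the proof is Theorem \ref{algebrathm}, which identifies an
isotypic component with the dual of an explicit Artinian algebra. In
\S3 we make the dimension of this algebra count the connected components of a
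reversible system. Theorem \ref{mainthm} and Corollary \ref{maincor} are proved
in \S4, and Theorem \ref{pspacethm} in \S5.

Several ingredients have appeared before. Attaching triangles to alter the
monodromy about a hyperplane is a case of the polarization of Denham and Suciu
\cite{denhamsuciu}. The local systems in \S2 are built from the usual Kummer
extensions \cite{deligne}. The algebras in \S3 are quotients of the Kirchhoff
algebras which occur in Wagner's work on flows \cite{wagner}. The encoding of
reversible computation by binomial relations goes back to Mayr and Meyer
\cite{mayrmeyer}, and the simulation of a machine by changes of one symbol at a
time, in bounded width, follows Wrochna \cite{wrochna}.

Computing Betti numbers is known to be $\PSPACE$-hard for general real and
complex varieties \cite{burgissercucker,scheiblechner}. Related hardness results
for clique complexes and for Lie algebra cohomology are in
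\cite{crichignokohler,liealgebra}. None of these applies to the varieties
$F(\Gamma)$.

The degree in our examples grows with the graph, and the graphs are far from
complete. So we do not settle Problem \ref{mainprob} in a fixed degree, or for
the full braid arrangement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isotypic components and point counts}
Let $\Delta$ be a graph, one of whose connected components is a single edge.
A \emph{hinge} of $\Delta$ is a triple $h=(S_h,c_h,d_h)$, where $c_h$ and $d_h$
are adjacent vertices and $S_h$ is a nonempty set of vertices, each adjacent to
both $c_h$ and $d_h$. For $a\in S_h$ we have an invertible function
\[ f_{h,a}:=\frac{z_a-z_{d_h}}{z_a-z_{c_h}} \]
on $M(\Delta)$. Write $\ord_e(f_{h,a})\in\{0,\pm1\}$ for its order along the
hyperplane of an edge $e$.

Let $\cH$ be a finite family of hinges. Define commutative algebras
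\[ A_h:=\C[x_{h,a}\,|\,a\in S_h]/(x_{h,a}x_{h,a'}\,|\,a,a'\in S_h),\qquad
A:=\bigotimes_{h\in\cH}A_h, \]
where $a=a'$ is allowed, and
\begin{equation} \label{algebraeqn}
R(\cH):=A/(\ell_e\,|\,e\in E(\Delta)),\qquad
\ell_e:=\sum_{h\in\cH}\sum_{a\in S_h}\ord_e(f_{h,a})\,x_{h,a}.
\end{equation}
Note that $R(\cH)$ is nonzero, and is unchanged if edges are added to $\Delta$.

We build a graph $\Gamma(\Delta,\cH)$ in three stages.
\begin{enumerate}
\item For each $h\in\cH$, add to $\Delta$ a vertex $y_h$ joined to all the
vertices in $S_h$. Call the result $\Delta^+$.
\item Join the ends of each edge of $\Delta^+$ by a new path of length $2$,
keeping the edge.
\item For each $h\in\cH$, join $y_h$ to $c_h$ and to $d_h$ by new paths of
length $3$.
\end{enumerate}
The number of edges is $N=3|E(\Delta^+)|+6|\cH|$, a multiple of $3$. The number
of vertices added to $\Delta$ is
\[ k(\Delta,\cH):=|E(\Delta^+)|+5|\cH|. \]
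The isolated edge of $\Delta$ lies in no hinge, so it becomes an isolated
triangle.

\begin{theorem} \label{algebrathm}
Let $\Gamma=\Gamma(\Delta,\cH)$, $k=k(\Delta,\cH)$ and $\zeta\in\mu_N$.
If $\zeta^3\neq1$, then $H^i(F(\Gamma))_\zeta=0$ for all $i$. If $\zeta$ has
order $3$, then $H^i(F(\Gamma))_\zeta=0$ for $i<k$, and
\[ H^k(F(\Gamma))_\zeta\cong R(\cH)^*. \]
\end{theorem}

The contribution of a path is described by the following Lemma.
\begin{lemma} \label{pathlemma}
Let $m\in\{2,3\}$, let $s_m:(\C^\times)^m\to\C$ be the sum of the coordinates,
and let $L$ be the rank one local system on $(\C^\times)^m$ with monodromy
$\zeta\neq1$ about each coordinate hyperplane.
\begin{enumerate}
\item $H^i(s_m^{-1}(1),L)$ is one-dimensional for $i=m-1$, and zero otherwise.
\item If $D$ is an open disc centred at $0$, then $H^i(s_m^{-1}(D),L)=0$ for
all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
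The restriction of $L$ to $s_m^{-1}(1)$ is nontrivial, so $H^0$ vanishes.
For $m=2$ this variety is an affine curve of Euler characteristic $-1$.
For $m=3$ it is the complement of four general lines in $\Pp^2$, an affine
surface of Euler characteristic $1$. Its fundamental group is abelian, so
$H^1$ vanishes as well. This proves (1).

Every orbit of the scaling action of the positive reals on $(\C^\times)^m$
meets $s_m^{-1}(D)$ in a nonempty open interval. Hence the inclusion of
$s_m^{-1}(D)$ in $(\C^\times)^m$ is a homotopy equivalence. A nontrivial rank
one local system on a torus has no cohomology, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebrathm}]
Put $X=M(\Gamma)$, and let $L$ be the pull-back of $L_\zeta$ to $X$.
It is also the pull-back under $Q$ of the local system on $\C^\times$ with
monodromy $\zeta$. Since $X\cong\Pp M(\Gamma)\times\C^\times$,
\begin{equation} \label{coneeqn}
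H^i(X,L)\cong H^i(F(\Gamma))_\zeta\oplus H^{i-1}(F(\Gamma))_\zeta.
\end{equation}
So it suffices to prove the same statements for $H^i(X,L)$. Scaling the three
coordinates of the isolated triangle splits off a factor $\C^\times$ of $X$,
on which $L$ has monodromy $\zeta^3$. This settles the case $\zeta^3\neq1$.
From now on $\zeta$ has order $3$.

Consider the coordinate projections
\[ X\overset{\pi}{\longrightarrow}Y:=M(\Delta^+)\longrightarrow M(\Delta). \]
Stratify $M(\Delta)$ according to which coordinates are equal. For a stratum
$Z$, let $X_Z$ and $Y_Z$ be its preimages. They are smooth, being open in the
product of $Z$ with an affine space.

\emph{Step 1: the paths.} For each path $p$ added in stage (2) or (3), let $m_p$
be its length and let $\varphi_p:Y_Z\to\C$ be the difference of the coordinates
of its ends. Using differences along the edges of the paths as coordinates,
the fibre of $\pi$ over $y$ is $\prod_p s_{m_p}^{-1}(\varphi_p(y))$.
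If $m_p=2$, then $\varphi_p$ vanishes nowhere. Let $Y_Z'\subset Y_Z$ be the closed
set where some $\varphi_p$ vanishes, that is, where
$z_{y_h}\in\{z_{c_h},z_{d_h}\}$ for some $h$.

Dividing the differences along $p$ by $\varphi_p$ gives an isomorphism
\[ \pi^{-1}(Y_Z\setminus Y_Z')\cong
(Y_Z\setminus Y_Z')\times\prod_p s_{m_p}^{-1}(1). \]
It takes $Q$ to $\pm\prod_p\varphi_p^3$ times the product of the coordinates
on the second factor. Indeed, a path of length $3$ contributes $\varphi_p^3$,
and so does a path of length $2$ together with its edge of $\Delta^+$.
As $\zeta^3=1$, the local system $L$ is pulled back from the second factor.
By Lemma \ref{pathlemma}(1), $R\pi_*(L|_{X_Z})$ is therefore a constant sheaf of
rank one on $Y_Z\setminus Y_Z'$, placed in degree $\sum_p(m_p-1)=k-|\cH|$.

Now let $y\in Y_Z'$, and let $P_0$ be the nonempty set of paths with
$\varphi_p(y)=0$. Since $z_{c_h}\neq z_{d_h}$, it contains at most one path for
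each hinge $h$, and the corresponding function involves the free coordinate
$z_{y_h}$. Hence the $\varphi_p$ with $p\in P_0$ are part of a system of local
coordinates at $y$. For a small polydisc $U=D^{P_0}\times U'$ in these
coordinates,
\[ \pi^{-1}(U)\cong\prod_{p\in P_0}s_3^{-1}(D)\times U'\times
\prod_{p\notin P_0}s_{m_p}^{-1}(1), \]
and $L$ is an external tensor product. By Lemma \ref{pathlemma}(2) the stalk of
$R\pi_*(L|_{X_Z})$ at $y$ is zero. So this complex is the extension by zero of
its restriction to $Y_Z\setminus Y_Z'$, and
\begin{equation} \label{relativeeqn}
H^i(X_Z,L)\cong H^{i-k+|\cH|}(Y_Z,Y_Z').
\end{equation}

\emph{Step 2: the vertices $y_h$.} The pair $(Y_Z,Y_Z')$ is a locally trivial
bundle over $Z$. Its fibre over $z$ is the product over $h$ of the pairs
\[ \bigl(\C\setminus\{z_a\,|\,a\in S_h\},\ \{z_{c_h},z_{d_h}\}\bigr). \]
Each such pair has homology only in degree $1$. Let $V_h$ be the local system
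on $Z$ formed by these homology groups. The Leray spectral sequence and
\eqref{relativeeqn} give
\begin{equation} \label{lerayeqn}
H^i(X_Z,L)\cong H_{i-k}\Bigl(Z,\bigotimes_h V_h\Bigr)^*.
\end{equation}
In particular $H^i(X_Z,L)=0$ for $i<k$, for every stratum $Z$.

Let $Z_0$ be the open stratum. Remove the other sets $X_Z$ from $X$ one at a
time, in order of increasing dimension. If $Z$ has codimension $c\geq1$, the
Gysin sequence shows that the kernel and cokernel of the restriction map in
degree $i$ are subquotients of $H^{i-2c}(X_Z,L)$ and $H^{i+1-2c}(X_Z,L)$.
Both vanish for $i\leq k$. Thus $H^i(X,L)=0$ for $i<k$, and $H^k(X,L)$ is dual
to the space of coinvariants of $\pi_1(Z_0)$ in the fibre of $\bigotimes_h V_h$.

\emph{Step 3: the monodromy.} Over $Z_0$ we identify each fibre of $V_h$ with
$A_h$, by sending a relative cycle $\gamma$ with boundary
$\nu([z_{d_h}]-[z_{c_h}])$ to
\[ \nu+\sum_{a\in S_h}\frac{x_{h,a}}{2\pi\sqrt{-1}}\int_\gamma\frac{dy}{y-z_a}. \]
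A small loop about $z_a$ goes to $x_{h,a}$. A path from $z_{c_h}$ to $z_{d_h}$
goes to a value of
\[ E_h:=1+\sum_{a\in S_h}\frac{\log f_{h,a}}{2\pi\sqrt{-1}}\,x_{h,a}
=\exp\Bigl(\sum_{a\in S_h}\frac{\log f_{h,a}}{2\pi\sqrt{-1}}\,x_{h,a}\Bigr). \]
The loops and one such path form a basis of the fibre, and $E_hx_{h,a}=x_{h,a}$.
So the flat sections of $\bigotimes_hV_h$ are the multivalued functions
$(\prod_hE_h)v$ with $v\in A$.

The group $\pi_1(Z_0)$ is generated by meridians of the hyperplanes $z_u=z_v$.
Such a meridian acts as multiplication by $\exp(\ell_e)$ if $uv$ is an edge $e$
of $\Delta$, and trivially otherwise. Since $\ell_e$ is nilpotent,
$\exp(\ell_e)-1$ is the product of $\ell_e$ and a unit of $A$. Hence the space
of coinvariants is $R(\cH)$.
\end{proof}

By contrast, the point counts do not involve the relations $\ell_e$.
Call two families $\cH,\cH'$ of hinges of $\Delta$ \emph{similar} if there is a
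bijection $h\mapsto h'$ between them such that, for every $h$, either
$S_h=S_{h'}$, or $S_h$ and $S_{h'}$ are cliques of $\Delta$ of the same size.

\begin{proposition} \label{countprop}
Let $\cH$ and $\cH'$ be similar, and put $\Gamma=\Gamma(\Delta,\cH)$ and
$\Gamma'=\Gamma(\Delta,\cH')$. Then $\Gamma$ and $\Gamma'$ have the same
chromatic polynomial, and $|F(\Gamma)(\Fq)|=|F(\Gamma')(\Fq)|$ for all $q$.
The number $k=k(\Delta,\cH)=k(\Delta,\cH')$ is the least degree with nontrivial
monodromy for both Milnor fibres, and
\[ b_k(F(\Gamma))-b_k(F(\Gamma'))=2\bigl(\dim R(\cH)-\dim R(\cH')\bigr). \]
\end{proposition}
\begin{proof}
For a character $\chi$ of $\Fq^\times$ put
$\Sigma(\chi):=\sum_{z\in M(\Gamma)(\Fq)}\chi(Q(z))$. Then
\[ |M(\Gamma)(\Fq)|=\Sigma(1),\qquad
|F(\Gamma)(\Fq)|=\frac{1}{q-1}\sum_\chi\Sigma(\chi). \]
Scaling the isolated triangle shows that $\Sigma(\chi)=0$ unless $\chi^3=1$.
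Suppose $\chi^3=1$. Then $\chi(-1)=1$, so the orientations are irrelevant.
Let $J_m(t)$ be the sum of $\chi(t_1\cdots t_m)$ over all
$t_1,\dots,t_m\in\Fq^\times$ with sum $t$. For $t\neq0$ we have
$J_m(t)=\chi(t)^mJ_m(1)$.

We sum first over the interior vertices of the paths. Each edge of $\Delta^+$,
together with its path of length $2$, gives a factor $J_2(1)$. Each hinge gives
$J_3(z_{y_h}-z_{c_h})J_3(z_{y_h}-z_{d_h})$. Summing next over the coordinates
$z_{y_h}$, we find that $\Sigma(\chi)$ equals
\[ J_2(1)^{|E(\Delta^+)|}\sum_{z\in M(\Delta)(\Fq)}\ \prod_{h\in\cH}
\Bigl((q-\nu_h(z)-2)J_3(1)^2+2J_3(0)J_3(1)\Bigr), \]
where $\nu_h(z):=|\{z_a\,|\,a\in S_h\}|$. Similar families have the same
functions $\nu_h$ and the same number $|E(\Delta^+)|$. This proves the assertions
about point counts and chromatic polynomials, and the equality
$k(\Delta,\cH)=k(\Delta,\cH')$.

By \eqref{chromeqn}, and by \eqref{coneeqn} with $\zeta=1$, the invariant parts
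of the cohomology of $F(\Gamma)$ and $F(\Gamma')$ have the same dimensions.
The rest follows from \eqref{decompeqn} and Theorem \ref{algebrathm}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Networks}
A \emph{network} $(G,P)$ is a finite directed multigraph $G$ without loops,
together with a finite family $P$ of nonempty sets of its arcs. We speak of the
nodes and arcs of $G$, to distinguish them from the vertices and edges of
$\Delta$. Define $R(G,P)$ to be the commutative algebra with a generator $x_e$
for each arc $e$, subject to the following relations:
\begin{itemize}
\item $x_e^2=0$ for every arc $e$;
\item $x_ex_{e'}=0$ whenever $e$ and $e'$ lie in a common member of $P$;
\item at each node, the sum of the $x_e$ over incoming arcs equals the sum over
outgoing arcs (Kirchhoff's law).
\end{itemize}

We associate a family of hinges to $(G,P)$. Take two vertices $p,p'$ for each
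node $p$, a vertex $a_e$ for each arc $e$, and two vertices $c_T,d_T$ for each
$T\in P$. If $e$ is an arc from $p$ to $o$, and $T_1,\dots,T_m$ are the members
of $P$ containing it, form the sequence of edges
\begin{equation} \label{sequenceeqn}
pp',\ \ a_ep,\ \ a_ec_{T_1},\ \ a_ed_{T_1},\ \dots,\ a_ec_{T_m},\ \
a_ed_{T_m},\ \ a_eo,\ \ oo'.
\end{equation}
Each step in this sequence leads from an edge $ac$ to an edge $ad$, for distinct
vertices $a,c,d$. For each $T\in P$, we collect the steps from $a_ec_T$ to
$a_ed_T$, for $e\in T$, into the triple $(\{a_e\,|\,e\in T\},c_T,d_T)$.
Every other step gives its own triple $(\{a\},c,d)$. Let $\cH(G,P)$ be the
resulting family.

\begin{lemma} \label{networklemma}
In any graph $\Delta$ in which these triples are hinges,
$R(\cH(G,P))\cong R(G,P)$.
\end{lemma}
\begin{proof}
The generators $x_{h,a}$ correspond to the steps of the sequences
\eqref{sequenceeqn}. The element $\ell_\epsilon$ attached to an edge $\epsilon$
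is the sum of the steps arriving at $\epsilon$, minus the sum of those leaving
it. An interior term of \eqref{sequenceeqn} contains the vertex $a_e$, and
occurs just once in all the sequences. Its relation equates two successive
steps. Hence all the steps belonging to $e$ become a single generator $x_e$.
The relation of the edge $pp'$ is then Kirchhoff's law at $p$, and the remaining
edges give no relation. The quadratic relations of the algebras $A_h$ become
those of $R(G,P)$.
\end{proof}

A \emph{switching system} $\cS$ consists of a finite set $B$ of \emph{bits}
and a nonempty list of \emph{rules}. A rule of length $m\geq1$ consists of a
target bit $\beta$ and conditions $(\beta_1,v_1),\dots,(\beta_m,v_m)$, where
$\beta,\beta_1,\dots,\beta_m$ are distinct bits and $v_i\in\{0,1\}$.

An \emph{assignment} is a map $\sigma:B\to\{0,1,*\}$, where $*$ means that
the bit is absent. It satisfies the condition $(\beta_i,v_i)$ if
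$\sigma(\beta_i)=v_i$. If it satisfies all the conditions of a rule, that rule
allows the target to \emph{flip} from $0$ to $1$ or from $1$ to $0$.
Let $\kappa(\cS)$ be the number of classes of assignments under the equivalence
relation generated by these flips.

We define a network $(G,P)$ from $\cS$, using the same symbol for an arc and its
generator. For each bit $\beta$ there are two nodes, joined by an arc
$x_{\beta,0}$ in one direction and by arcs $x_{\beta,1}$ and $t_\beta$ in the
other.

If the rules are numbered $1,\dots,r$, there are further nodes
$o_0,\dots,o_r$ and an arc $s_0$ from $o_r$ to $o_0$. For the $j$th rule, of
length $m$, put $p_{j,1}:=o_{j-1}$ and $p_{j,m+1}:=o_j$. Add new nodes
$p_{j,2},\dots,p_{j,m}$, and arcs
\[ s_{j,i}:p_{j,i}\to p_{j,i+1},\qquad t_{j,i}:p_{j,i}\to o_j
\qquad(1\leq i\leq m). \]

The family $P$ contains the set $T_0$ consisting of $s_0$ and all the $s_{j,i}$.
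Its other members are the following pairs, where the $j$th rule has target
$\beta$ and conditions $(\beta_i,v_i)$:
\begin{equation} \label{pairseqn}
\{t_{j,i},x_{\beta_i,v_i}\}\quad(1\leq i\leq m),\qquad\{s_{j,m},t_\beta\}.
\end{equation}
Write $R(\cS):=R(G,P)$ and $\cH(\cS):=\cH(G,P)$.

\begin{proposition} \label{switchprop}
The difference $\dim R(\cS)-\kappa(\cS)$ depends only on $|B|$ and the lengths
of the rules.
\end{proposition}
\begin{proof}
Put $s_{j,0}:=s_0$. Kirchhoff's laws are equivalent to
\[ t_\beta=x_{\beta,0}-x_{\beta,1},\qquad t_{j,i}=s_{j,i-1}-s_{j,i}. \]
We use them to eliminate the generators $t_\beta$ and $t_{j,i}$. The relations
other than \eqref{pairseqn} then say that all quadratic monomials in the
elements of $T_0$ vanish, and that for each $\beta$ all quadratic monomials in
$x_{\beta,0},x_{\beta,1}$ vanish. The algebra defined by these relations has the
basis
\[ [s,\sigma]:=s\prod_{\sigma(\beta)\neq*}x_{\beta,\sigma(\beta)}, \]
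where $s\in T_0\cup\{1\}$ and $\sigma$ is an assignment.

Multiply a relation coming from \eqref{pairseqn} by a basis element. The
nonzero products are, up to sign, exactly the following:
\begin{itemize}
\item $[s_{j,i-1},\sigma]-[s_{j,i},\sigma]$, where $\sigma$ satisfies the $i$th
condition of rule $j$;
\item $[s_{j,m},\sigma]-[s_{j,m},\sigma']$, where rule $j$ has length $m$ and
$\sigma'$ is obtained from $\sigma$ by flipping its target.
\end{itemize}
Hence $\dim R(\cS)$ is the number of classes of basis elements under these
identifications. The elements $[1,\sigma]$ form $3^{|B|}$ singleton classes.

Say that $[s_{j,i},\sigma]$ is \emph{blocked at} $(j,i')$ if $i'$ is the largest
index with $1\leq i'\leq i$ such that $\sigma$ fails the $i'$th condition of
rule $j$. If there is no such index, call it \emph{free}. In particular
$[s_0,\sigma]$ is free. Both kinds of identification preserve these properties,
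because the target of a rule does not occur in its conditions.

Every free element $[s,\sigma]$ is identified with $[s_0,\sigma]$. Moreover
$[s_{j,m},\sigma]$ is free exactly when $\sigma$ satisfies all the conditions of
rule $j$. So the free elements form $\kappa(\cS)$ classes.

An element $[s,\sigma]$ blocked at $(j,i')$ is identified with
$[s_{j,i'},\sigma]$, and there are $2\cdot3^{|B|-1}$ assignments failing the
$i'$th condition. Two of these give the same class exactly when they differ by
a flip of the target and satisfy conditions $i'+1,\dots,m$. So the elements
blocked at $(j,i')$ form
\[ 2\cdot3^{|B|-1}-2\cdot3^{|B|-2-m+i'} \]
classes. Summing over $j$ and $i'$ proves the Proposition.
\end{proof}

Now suppose that $\cS$ and $\cS'$ have the same bits and the same list of rule
lengths. Their networks have the same graph $G$ and the same set $T_0$, and their
pairs \eqref{pairseqn} are indexed in the same way. So the triples in
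$\cH(\cS)$ and $\cH(\cS')$ use the same vertices.

Let $\Delta$ be the smallest graph on these vertices in which every triple $h$ of
either family is a hinge, and in which $S_h$ is an edge whenever $h$ comes from a
pair \eqref{pairseqn}. Add to $\Delta$ an isolated edge. We call
\[ \Gamma:=\Gamma(\Delta,\cH(\cS)),\qquad\Gamma':=\Gamma(\Delta,\cH(\cS')) \]
the graphs \emph{associated} to $(\cS,\cS')$.

\begin{corollary} \label{switchcor}
The associated graphs have the same chromatic polynomial, and their Milnor
fibres have the same point counts and the same least degree $k$ with nontrivial
monodromy. Moreover,
\[ b_k(F(\Gamma))-b_k(F(\Gamma'))=2\bigl(\kappa(\cS)-\kappa(\cS')\bigr). \]
\end{corollary}
\begin{proof}
The hinge coming from $T_0$ is common to both families. The hinges coming from
pairs are equal in number, and their sets $S_h$ are edges. An arc lying in $m$
members of $P$ gives $m+3$ further hinges, each with $|S_h|=1$. The total number
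of these is $3|E(G)|+\sum_{T\in P}|T|$, which is the same for both networks.
So the families are similar. Now apply Proposition \ref{countprop},
Lemma \ref{networklemma} and Proposition \ref{switchprop}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generating functions}
We begin by making the notion of periodicity precise.
\begin{definition} \label{periodicdef}
A sequence of graphs $(\Gamma_n)_{n\geq2}$ is \emph{periodic} if there are a
finite set of \emph{global} vertices, a finite set of \emph{types}, and an
integer $\delta$, such that the following hold.
\begin{enumerate}
\item The vertices of $\Gamma_n$ are the global vertices and certain pairs
$(\tau,i)$, where $\tau$ is a type and $i\in\{1,\dots,n\}$ is a \emph{position}.
\item The graph induced on the global vertices is independent of $n$.
Vertices whose positions differ by more than $\delta$ are not adjacent.
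\item Whether $(\tau,i)$ is a vertex, whether it is adjacent to a given global
vertex, and whether it is adjacent to $(\tau',i+j)$ for given $\tau'$ and $j$,
depend on $i$ and $n$ only through $\min(i,2\delta)$ and $\min(n-i,2\delta)$.
\end{enumerate}
\end{definition}
\noindent
A periodic sequence is thus specified by a finite amount of data.

Let $\Lambda$ be as in Theorem \ref{mainthm}, and fix a deterministic linear
bounded automaton for it. After standard effective modifications, we may assume
that it behaves as follows on inputs of length $n\geq2$. It uses $n$ cells, each
holding an input bit, which is never altered, and a work symbol. It starts in the
first cell, with the work symbols blank except for marks at the two ends. The
head moves by one cell at every step. It accepts only after visiting every cell,
and does so by restoring the work symbols and halting in the first cell in a
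distinguished state.

A \emph{letter} records a work symbol, together with the state if the head is
in that cell. Encode the letters as binary strings of a fixed length.
Let $u_n$ and $v_n$ be the initial and the accepting word of $n$ letters. Let
$v_n'$ be the word with the same work symbols and no head. These three words
differ only in their first letter.

The steps of the automaton are described by finitely many \emph{instructions}
$I=(\xi,w,w')$. Here $\xi\in\{0,1\}^2$, and $w,w'$ are words of two letters, each
containing the head once. The instruction replaces $w$ by $w'$ in two adjacent
cells whose input bits are $\xi$. This makes sense for any input
$x\in\{0,1,*\}^n$: no instruction applies to a cell with input $*$.
Write $\sim_x$ for the equivalence relation on words generated by these
replacements.

\begin{lemma} \label{machinelemma}
For $x\in\{0,1,*\}^n$ we have $u_n\sim_xv_n$ if and only if $x\in\Lambda$.
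We never have $u_n\sim_xv_n'$.
\end{lemma}
\begin{proof}
Instructions preserve the number of heads, which gives the second statement.
A word with one head has at most one successor, and $v_n$ has none. So the
property of reaching $v_n$ by forward steps is constant on equivalence classes
of such words. Thus $u_n\sim_xv_n$ exactly when the automaton accepts $x$.
Since it must visit every cell first, this cannot happen if $x$ contains $*$.
\end{proof}

We now define a switching system $\cS_n$. For each position $i\leq n$ it has an
input bit, and work bits holding the code of a letter. For each $i<n$ and each
instruction $I$ it has a \emph{marker} bit $m_{i,I}$ at position $i$. There is
one further bit $\beta_0$. The rules are as follows, where $i<n$ and
$I=(\xi,w,w')$.
\begin{enumerate}
\item[(a)] The marker $m_{i,I}$ may flip if the input bits at positions $i,i+1$
are $\xi$, all other markers at positions $i-1,i,i+1$ are $0$, and the work bits
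at positions $i,i+1$ spell $w$. There is a second such rule with $w'$ in place
of $w$.
\item[(b)] Each work bit at position $i$ or $i+1$ may flip if $m_{i,I}$ is $1$.
\item[(c)] The bit $\beta_0$ may flip if all markers are $0$ and the work bits
spell $u_n$.
\item[(d)] The bit $\beta_0$ may flip if all markers are $0$ and the work bits
spell $v_n$.
\end{enumerate}
Define $\cS_n'$ in the same way, with $v_n'$ in place of $v_n$ in (d). The two
systems have the same bits and the same rule lengths.

\begin{proposition} \label{kappaprop}
$\kappa(\cS_n)-\kappa(\cS_n')=\lambda_n$.
\end{proposition}
\begin{proof}
First omit $\beta_0$, and consider the classes of assignments under rules (a)
and (b) only. Let $K$ be their number. For $x\in\{0,1,*\}^n$ and a word $u$,
write $(x,u)$ for the assignment with input $x$, work bits spelling $u$, and all
markers $0$. The input is constant on each class. We claim that $(x,u)$ and
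$(x,v)$ lie in the same class if and only if $u\sim_xv$.

An instruction can be carried out, in either direction, by setting its marker to
$1$, changing the work bits, and resetting the marker. Conversely, in any
assignment reachable from $(x,u)$, the positions of any two markers equal to $1$
differ by at least $2$. Associate to such an assignment the word spelled by its
work bits, except that whenever $m_{i,I}$ is $1$, with $I=(\xi,w,w')$, we read
$w$ at positions $i,i+1$. A flip of type (b), or of type (a) for $w$, leaves this
word unchanged. A flip of type (a) for $w'$ changes it by the instruction $I$ or
its reverse. This proves the claim.

Now restore $\beta_0$. Each of the $K$ classes gives three classes, according to
the value of $\beta_0$. Rules (c) and (d) merge two of the three exactly when the
original class contains an assignment satisfying the conditions of (c) or (d).
For $\cS_n$ these assignments are the $(x,u_n)$ and $(x,v_n)$. By the claim and
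Lemma \ref{machinelemma}, they lie in $2\cdot3^n-\lambda_n$ classes. For $\cS_n'$
the corresponding number is $2\cdot3^n$. Hence
\[ \kappa(\cS_n)=3K-2\cdot3^n+\lambda_n,\qquad
\kappa(\cS_n')=3K-2\cdot3^n.\qedhere \]
\end{proof}

Let $\Gamma_n,\Gamma_n'$ be the graphs associated to $(\cS_n,\cS_n')$. We fix
the orderings used in their construction as follows. Rules (a) and (b) are listed
by increasing $i$, in a fixed order for each $i$, and are followed by (c) and
(d). The conditions of each rule are listed by the positions of their bits, in a
fixed order within each position. The members of $P$ are listed with $T_0$ first,
followed by the pairs \eqref{pairseqn} in order of $j$, and for each $j$ in the
order displayed. This last order is used in \eqref{sequenceeqn}.

\begin{lemma} \label{periodiclemma}
The sequences $(\Gamma_n)$ and $(\Gamma_n')$ are periodic.
\end{lemma}
\begin{proof}
Let $r$ be the number of rules, so that (c) and (d) are rules $r-1$ and $r$.
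Declare the following objects of the networks to be global: the nodes
$o_0,o_{r-2},o_{r-1},o_r$, the arc $s_0$, the nodes and arcs of $\beta_0$, and
the set $T_0$.

The other objects receive positions. The nodes and arcs of a bit take the
position of that bit. The nodes, arcs and pairs of a rule of type (a) or (b)
take its index $i$, where $o_j$ is counted with rule $j$. For $j=r-1$ and $j=r$,
the objects $p_{j,i}$, $s_{j,i}$, $t_{j,i}$ and the pairs containing these arcs
take the position of the bit in the $i$th condition of the rule.

Each position then carries a bounded number of objects. An arc which is not
global has its ends, and the members of $P$ containing it, either global or at
positions within a bounded distance of its own. A global arc has global ends, and
any member of $P$ containing it is global or at position $n$. Every arc lies in a
bounded number of members of $P$. Finally, the whole incidence pattern, with its
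orderings, is invariant under a shift of positions away from the two ends, and
near either end it is independent of $n$ for large $n$. For rules (c) and (d)
this holds because all letters of $u_n$, $v_n$ and $v_n'$ other than the first and
last are blank.

Give the vertices $p,p',a_e,c_T,d_T$ the position, or global status, of the
object they come from. Do the same for $y_h$ and the interior vertices of its
paths of length $3$, using the arc or member of $P$ which gave rise to $h$. The
ends of the isolated edge are global. The middle vertex of the path of length $2$
on an edge of $\Delta^+$ is global if both ends of the edge are global. Otherwise
it takes the least position of an end of the edge.

The edges prescribed in \S2 and \S3 are determined by the incidences just
described. The only hinge of unbounded size is the one coming from $T_0$. Its
vertices $y_h,c_h,d_h$ are global, and it requires no edges within $S_h$. So
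Definition \ref{periodicdef} is satisfied for a sufficiently large $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Combine Corollary \ref{switchcor}, Proposition \ref{kappaprop} and
Lemma \ref{periodiclemma}. Each stage of the construction is effective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
For (1), let $\Lambda$ consist of the words $0^n$ with $n$ a power of $2$.
The two generating functions given by Theorem \ref{mainthm} differ by
$2\sum_{j\geq1}t^{2^j}$. This series has the unit circle as a natural boundary,
so it is not $D$-finite. Since $D$-finite series form a vector space, one of the
two generating functions is not $D$-finite.

For (2), we have $b(\Gamma_n)=b(\Gamma_n')$ for all $n\geq2$ exactly when
$\Lambda$ has no word of length at least $2$. Shorter words can be tested
directly. So such an algorithm would decide whether the language of a
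deterministic linear bounded automaton is empty, which is impossible
\cite[Chapter 5]{sipser}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complexity}
It remains to prove Theorem \ref{pspacethm}. We start with the upper bound.
\begin{lemma} \label{upperlemma}
The Betti numbers of $F(\Gamma)$ can be computed in space polynomial in the size
of $\Gamma$.
\end{lemma}
\begin{proof}
The covering space
\[ \widetilde{M}:=\{(z,u)\in M(\Gamma)\times\C^\times\,|\,u^N=Q(z)\} \]
is isomorphic to $F(\Gamma)\times\C^\times$ by $(z,u)\mapsto(z/u,u)$. So it
suffices to compute its Betti numbers.

Let $\cU$ consist of the four open half-planes in $\C$ bounded by a coordinate
axis, and the four open quadrants. Fix a branch of the logarithm on each.
For $\theta:E(\Gamma)\to\cU$, the set
\[ U_\theta:=\{z\in\C^V\,|\,z_u-z_v\in\theta(uv)\text{ for every edge }uv\} \]
is open and convex. If it is nonempty, its preimage in $\widetilde{M}$ consists
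of $N$ contractible sheets $U_{\theta,j}$. The chosen logarithms label these by
$j\in\Z/N\Z$.

Order the labels by putting $(\theta,j)\leq(\theta',j')$ if
$\theta(e)\subseteq\theta'(e)$ for every edge $e$ and
$U_{\theta,j}\subseteq U_{\theta',j'}$. Call this poset $\Pi$. Among the labels of
the sheets containing a given point of $\widetilde{M}$ there is a least one.
This defines a map $\widetilde{M}\to\Pi$, under which the preimage of the
principal ideal of $(\theta,j)$ is $U_{\theta,j}$. By McCord's theorems
\cite{mccord}, a space with a map to a finite poset, such that the preimages of
principal ideals are open and contractible, is weakly homotopy equivalent to the
order complex of the poset.

Membership of $\Pi$ can be tested in polynomial time by linear programming.
The order relation can be tested by adding up the discrepancies between the
chosen logarithms. A chain in $\Pi$ has at most $N+1$ elements. So the boundary
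matrices of the order complex have rows and columns indexed by strings of
polynomial length, and entries computable in polynomial time. The rank of an
integer matrix is computable by uniform circuits of polylogarithmic depth
\cite{mulmuley}, and hence in space polylogarithmic in the size of the matrix
\cite{borodin}. Recomputing entries whenever they are needed, we obtain the Betti
numbers in polynomial space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pspacethm}]
The problem is in $\PSPACE$ by Lemma \ref{upperlemma}. For hardness, fix a
$\PSPACE$-complete language $\Lambda$ which is decidable in linear space, such as
that of true quantified Boolean formulas \cite[Chapter 8]{sipser}.

Given $x\in\{0,1\}^n$ with $n\geq2$, modify $\cS_n$ and $\cS_n'$ by adding to
rules (c) and (d) the conditions that the input bits equal $x$. In the proof of
Proposition \ref{kappaprop}, only this one input now contributes to the merging
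of classes. So the two values of $\kappa$ differ by $1$ if $x\in\Lambda$, and are
equal otherwise.

Let $\Gamma,\Gamma'$ be the associated graphs, and let $k$ be as in Corollary
\ref{switchcor}. They can be constructed from $x$ in polynomial time. By that
Corollary the chromatic polynomials and point counts agree, and
\[ b_k(F(\Gamma))=b_k(F(\Gamma'))\iff x\notin\Lambda. \]
Since $\PSPACE$ is closed under complements, this proves hardness.

Finally, assign positions as in the proof of Lemma \ref{periodiclemma}.
Invariance under shifts is lost, but the number of global vertices, the number of
vertices at each position, and the greatest difference $\delta$ between the
positions of adjacent vertices are still bounded independently of $x$. For each
$i$, take the global vertices together with those at positions
$i,\dots,i+\delta$. These sets form a path decomposition of bounded width.
\end{proof}

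%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{biggs}
{\sc N.~L. Biggs, R.~M. Damerell, and D.~A. Sands}, {\em Recursive families of
graphs}, J. Combin. Theory Ser. B, 12 (1972), pp.~123--131.

\bibitem{borodin}
{\sc A.~Borodin}, {\em On relating time and space to size and depth},
SIAM J. Comput., 6 (1977), pp.~733--744.

\bibitem{burgissercucker}
{\sc P.~B\"urgisser and F.~Cucker}, {\em Counting complexity classes for numeric
computations II: algebraic and semialgebraic sets}, J. Complexity, 22 (2006),
pp.~147--191.

\bibitem{cohensuciu}
{\sc D.~C. Cohen and A.~I. Suciu}, {\em On Milnor fibrations of arrangements},
J. London Math. Soc. (2), 51 (1995), pp.~105--119.

\bibitem{crichignokohler}
{\sc M.~Crichigno and T.~Kohler}, {\em Clique homology is
$\mathrm{QMA}_1$-hard}, arXiv:2209.11793.

\bibitem{deligne}
{\sc P.~Deligne}, {\em Le groupe fondamental de la droite projective moins trois
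points}, in Galois Groups over $\mathbb{Q}$, Springer, New York, 1989,
pp.~79--297.

\bibitem{denhamsuciu}
{\sc G.~Denham and A.~I. Suciu}, {\em Multinets, parallel connections, and Milnor
fibrations of arrangements}, Proc. London Math. Soc. (3), 108 (2014),
pp.~1435--1470.

\bibitem{dimcalehrer}
{\sc A.~Dimca and G.~I. Lehrer}, {\em Purity and equivariant weight polynomials},
in Algebraic Groups and Lie Groups, Cambridge University Press, Cambridge, 1997,
pp.~161--181.

\bibitem{dimcalehrertwo}
{\sc A.~Dimca and G.~I. Lehrer}, {\em Hodge--Deligne equivariant polynomials and
monodromy of hyperplane arrangements}, arXiv:1006.3462.

\bibitem{henderson}
{\sc A.~Henderson}, {\em The symmetric group representation on cohomology of the
regular elements of a maximal torus of the special linear group}, arXiv preprint,
2003.

\bibitem{macinicpapadima}
{\sc A.~D. M\u{a}cinic and \c{S}.~Papadima}, {\em On the monodromy action on
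Milnor fibers of graphic arrangements}, Topology Appl., 156 (2009),
pp.~761--774.

\bibitem{mayrmeyer}
{\sc E.~W. Mayr and A.~R. Meyer}, {\em The complexity of the word problems for
commutative semigroups and polynomial ideals}, Adv. Math., 46 (1982),
pp.~305--329.

\bibitem{mccord}
{\sc M.~C. McCord}, {\em Singular homology groups and homotopy groups of finite
topological spaces}, Duke Math. J., 33 (1966), pp.~465--474.

\bibitem{mulmuley}
{\sc K.~Mulmuley}, {\em A fast parallel algorithm to compute the rank of a matrix
over an arbitrary field}, Combinatorica, 7 (1987), pp.~101--104.

\bibitem{orlikterao}
{\sc P.~Orlik and H.~Terao}, {\em Arrangements of Hyperplanes}, Springer, Berlin,
1992.

\bibitem{scheiblechner}
{\sc P.~Scheiblechner}, {\em On the complexity of deciding connectedness and
computing Betti numbers of a complex algebraic variety}, J. Complexity, 23
(2007), pp.~359--379.

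\bibitem{sipser}
{\sc M.~Sipser}, {\em Introduction to the Theory of Computation}, Cengage,
third~ed., 2013.

\bibitem{wagner}
{\sc D.~G. Wagner}, {\em The algebra of flows in graphs}, Adv. in Appl. Math., 21
(1998), pp.~644--684.

\bibitem{wrochna}
{\sc M.~Wrochna}, {\em Reconfiguration in bounded bandwidth and treedepth},
arXiv:1405.0847.

\bibitem{liealgebra}
{\em Lie algebra cohomology and the quantum satisfiability problem}, preprint,
2026, arXiv:2612.20269.

\end{thebibliography}

\end{document}
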